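# A short proof of the h-principle for complex contact structures on Stein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič proved that a formal complex contact structure on a Stein manifold $X$ is homotopic to one that is a holomorphic contact structure on a Stein domain diffeotopic to $X$, and he proved the corresponding statement for paths. We prove both statements from classical Stein theory. The proof uses no Stein handlebodies, no Mergelyan approximation and no h-principle for differential relations.

## 1. Introduction

Let $X$ be a Stein manifold of dimension $m=2n+1\ge3$, which we may take to be connected. A *formal complex contact structure* is a pair $(\alpha,\beta)$ with $\alpha\wedge\beta^n\ne0$ everywhere, where $\alpha$ is a smooth $(1,0)$-form with values in a complex line bundle $L$, and $\beta$ is a smooth $L$-valued $(2,0)$-form on $\ker\alpha$. These pairs form the space $\mathrm{Cont}_{\rm for}(X)$. A holomorphic contact form $\alpha$ gives the pair $(\alpha,d\alpha|_{\ker\alpha})$. A domain $\Omega\subset X$ is *diffeotopic to $X$* if a smooth family of open embeddings $X\to X$ joins the identity to a diffeomorphism onto $\Omega$.

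**Theorem** (Forstnerič [F1, Theorem 1.2]).

1. *For every $(\alpha_0,\beta_0)\in\mathrm{Cont}_{\rm for}(X)$ there are a Stein domain $\Omega\subset X$ diffeotopic to $X$ and a homotopy $(\alpha_t,\beta_t)\in \mathrm{Cont}_{\rm for}(X)$, $t\in[0,1]$, such that on $\Omega$ the form $\alpha_1$ is a holomorphic contact form and $\beta_1=d\alpha_1|_{\ker\alpha_1}$.*
2. *If two holomorphic contact forms on $X$ are joined by a path in $\mathrm{Cont}_{\rm for}(X)$, then they are joined by a path of holomorphic contact forms on some Stein domain diffeotopic to $X$.*

### Previous proofs

The proof in [F1] has four ingredients:

- Gromov's h-principle for ample differential relations [G];
- a calculus of asymptotically holomorphic forms along totally real cells;
- $C^1$ Mergelyan approximation on a domain with a totally real disc attached;
- Eliashberg's construction of Stein handlebodies [E], including the isotopy of attaching spheres to Legendrian position.

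They are combined in a possibly infinite induction over handles. Giraldo and Sánchez-Arellano [GS] extended this scheme to other holomorphic relations and reproved the contact case with it. I know of no proof by a different method.

### What is new

The proof below needs none of these four ingredients. It rests on one geometric fact, proved in Section 2.

**Proposition A.** *There are a closed set $S\subset X$ and a holomorphic Morse function $f$ on a neighbourhood of $S$ such that*

- *$f$ maps $S$ properly into $[0,\infty)$;*
- *$S$ has a basis of Stein neighbourhoods diffeotopic to $X$.*

The set $S$ is fixed once, independently of the contact data. We make $(\alpha,\beta)$ holomorphic and write the error $\beta-d\alpha$ as a finite sum of terms $\eta\wedge dg$. Section 3 removes these terms one at a time. Cartan's Theorem B turns $\eta$ into a multiple of $df$. Since $f$ is real on $S$, an explicit oscillating function of $f$ then removes the term.

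The forms are thus modified only finitely many times, and they stay holomorphic throughout. Manifolds of infinite type need no separate treatment. Since $S$ is closed, one cut-off extends the homotopy to all of $X$.

Both parts of the theorem are proved as stated. The further results of [F1], on arbitrary compact parameter spaces and on totally real submanifolds, are not considered here.

Several ideas have antecedents. Lemma 1 is a noncompact relative of the Lefschetz fibrations of Giroux and Pardon [GP], with a union bound in place of Donaldson's transversality method. Steps 1 and 2 of Section 3 are inspired by the Gromov–Eliashberg removal of singularities and by Gromov's algebraic solution of underdetermined linear equations [G, §2.1 and §2.3.8]. The formula in Step 3 is a corrugation in the sense of Nash, Gromov and Theillière [T].

### Classical facts used

We use Sard's theorem, the Borel–Cantelli lemma and the following textbook facts; see [F2].

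- $X$ is a closed complex submanifold of some $\mathbb C^N$. We give it the induced metric, which is complete.
- Sublevel sets $\{\varphi<0\}$ of continuous plurisubharmonic functions on a Stein manifold are Stein.
- On a Stein manifold, a holomorphic vector bundle is generated by finitely many global sections, and a surjection of coherent sheaves is surjective on global sections (Theorem B).
- $L$ has a holomorphic structure, unique up to an isomorphism homotopic to the identity, and a holomorphic connection. We fix both and write $d$ for the covariant exterior derivative. Changing the connection changes $d\alpha$ only by a multiple of $\alpha$.
- *The Oka–Grauert principle* [F2, Theorem 5.4.4 and Proposition 5.6.1]. Consider a holomorphic fibre bundle over a Stein manifold whose fibre is a homogeneous space of a complex Lie group. A continuous section whose restriction to a closed, possibly empty, complex submanifold is holomorphic is homotopic, relative to that submanifold, to a holomorphic section.

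We also need *small functions*. Every nondecreasing function on $[0,\infty)$ is dominated by an entire function $G(s)=C+\sum_{j\ge1}(s/j)^{2n_j}$, with $C>0$ and $n_j$ increasing fast. The function
$$\varepsilon(s)=\int_s^\infty \frac{dt}{G(t)}$$
is positive and real-analytic on $\mathbb R$, so it is holomorphic near $\mathbb R$. By the choice of $G$, we can make $\varepsilon+|\varepsilon'|$ smaller on $[0,\infty)$ than any given positive nonincreasing function. Hence, on a closed set that $f$ maps properly into $[0,\infty)$, we can make $(\varepsilon+|\varepsilon'|)\circ f$ smaller than any given positive continuous function.

## 2. Proof of Proposition A

**Lemma 1.** *There is a holomorphic Morse function $Q$ on $X$ such that $|Q|+|dQ|\to\infty$ at infinity.*

*Proof.* Take radii $1=r_1<r_2<\cdots\to\infty$, to be specified below, with
$$k^{-3/2}\le\log(r_{k+1}/r_k)\le k^{-1}.\tag{1}$$
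Put
$$M_k=\frac{r_k^k}{r_1\cdots r_k}=\max_j \frac{r_k^j}{r_1\cdots r_j}.$$
Since $M_{k+1}/M_k=(r_{k+1}/r_k)^k$, we have $M_{k+1}\le eM_k$ and $M_k\ge e^{2\sqrt k-2}$. Also $r_k\le ek$.

Consider the random entire function
$$Q(z)=\sum_{k\ge1}\sum_{i=1}^N\frac{\ell_{ik}(z)\,z_i^k}{k^4\,r_1\cdots r_k},$$
where the $\ell_{ik}$ are affine functions whose coefficients are independent and uniform in the unit disc. On $X$ put $F=|Q|+|d(Q|_X)|$. Let $\|z\|=\max_i|z_i|$ and $X_k=X\cap\{r_k\le\|z\|\le r_{k+1}\}$. In the next three statements, $C$ depends only on $X$ and on an upper bound for $r_k$.

(a) *$F$ is $CM_k$-Lipschitz on $X_k$ for the Euclidean distance.* Termwise differentiation bounds the derivatives of $Q$ of order at most two by $CM_k$ on $\{\|z\|\le r_{k+1}\}$. Moreover $x\mapsto T_xX$ is Lipschitz on compact subsets of $X$.

(b) *For $x\in X_k$ and $t>0$ we have $\mathbb P\big(F(x)\le tM_k\big)\le C(k^4t)^{2m+2}$.* Choose $i$ with $|x_i|\ge r_k$, and condition on all the affine functions except $\ell=\ell_{ik}$. Its contribution to $(Q,dQ)(x)\in\mathbb C\oplus T_x^*X$ is
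$$\frac{x_i^k}{k^4r_1\cdots r_k}\Big(\ell,\ d\ell+k\ell\,\frac{dz_i}{x_i}\Big).$$
The scalar factor has modulus at least $M_k/k^4$. The vector is a volume-preserving shear of $(\ell,d\ell)(x)$, so it has bounded density in $\mathbb C^{m+1}$.

(c) *For $0<t\le1$, the set $X_k$ has a $t$-net of at most $Ct^{-2m}$ points.* This holds because $X$ has real dimension $2m$.

Together these give $\mathbb P(\inf_{X_k}F\le tM_k)\le Ck^{8m+8}t^2$. Taking $t=M_k^{-1/2}$, we obtain
$$\mathbb P\big(\inf\nolimits_{X_k}F\le M_k^{1/2}\big)\le C(r_k)\,k^{8m+8}e^{2-2\sqrt k},\tag{2}$$
where $C(\cdot)$ is a nondecreasing function depending only on $X$.

Since $\sum k^{-3/2}<3$ and $\sum k^{-1}=\infty$, the radii can tend to infinity so slowly that $C(r_k)\le k$ for large $k$. For instance, take the upper bound in (1) when $C(e^4r_k)\le k$, and the lower bound otherwise.

Now (2) is summable. By Borel–Cantelli, almost surely $F>e^{\sqrt k-1}$ on $X_k$ for all large $k$, and so $F/\|z\|\to\infty$. This property survives the addition of a linear function to $Q$. By Sard's theorem, adding a generic one makes $Q|_X$ Morse. ∎

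Say that an open set *absorbs* a smooth vector field if the field is forward complete, every forward orbit enters the set, and no forward orbit leaves it. The next lemma is a standard engulfing argument.

**Lemma 2.** *If $\Omega\subset X$ absorbs a vector field $Z$, then $\Omega$ is diffeotopic to $X$.*

*Proof.* Let $K\subset\Omega$ and $A\subset X$ be compact. Multiply $Z$ by a smooth function $X\to[0,1]$ that is $0$ on $K$ and $1$ outside $\Omega$. The resulting flow fixes $K$ and, by compactness, carries $A$ into $\Omega$ in finite time. Cutting the field off away from the trace of $A$ gives a compactly supported diffeotopy of $X$ that does the same.

Exhaust $\Omega$ by compact sets $K_j$ and $X$ by compact sets $A_j$, with $A_0=\varnothing$. Start with $h_0=\mathrm{id}$. Obtain $h_j$ by following $h_{j-1}$ with a diffeotopy that fixes $K_j\cup h_{j-1}(A_{j-1})$ and carries $h_{j-1}(A_j)$ into $\Omega$.

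Concatenate these diffeotopies smoothly over $[0,1)$. The family is eventually stationary on each $A_j$, so it extends smoothly to time $1$ by an open embedding $X\to\Omega$. This embedding is onto, because it sends $h_{j-1}^{-1}(K_j)$ to $K_j$. ∎

*Proof of Proposition A.* Take $Q$ from Lemma 1. It is proper on $B=\{|dQ|\le1\}$, so its critical values form a closed discrete set. After adding a constant to $Q$, we may assume that distinct critical values have distinct moduli.

**The set $S$.** By Weierstrass interpolation, choose an entire function $\vartheta$, real on $\mathbb R$, such that $\zeta=|\zeta|e^{i\vartheta(|\zeta|^2)}$ for every critical value $\zeta$. The formula
$$s+iy=\zeta e^{-i\vartheta(|\zeta|^2)}$$
defines global real-analytic coordinates $(s,y)$ on the $\zeta$-plane. All critical values lie on the curve $\Gamma=\{y=0,\ s\ge0\}$. We continue to measure lengths in the Euclidean metric of the $\zeta$-plane.

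The restriction of $s$ to $\{y=0\}$ extends to a holomorphic function $\sigma$ near this curve, with $\sigma'\ne0$. Put $f=\sigma\circ Q$. This is a holomorphic Morse function near $Q^{-1}(\Gamma)$.

Let $\rho=(1+|z|^2)^{1/2}$, a plurisubharmonic exhaustion of $X$ with $|d\rho|\le1$. Choose a real-analytic function $h$ on $\mathbb R$ such that
$$h'(s)>|\partial_s|+2\ \text{ on }\Gamma,\qquad h(f)>\rho\ \text{ on }B\cap Q^{-1}(\Gamma).$$
For example, take $h=(1+s)G(s)$ with $G$ large. Define
$$S=\{x\in Q^{-1}(\Gamma):\ \rho(x)\le h(f(x))\}.$$
This set is closed, and $f:S\to[0,\infty)$ is proper.

**Its Stein neighbourhoods.** Let $U\supset S$ be open. Put $H=\operatorname{Re}\,(h+\varepsilon)\circ\sigma$, a harmonic function near $\Gamma$. If the small function $\varepsilon$ is small enough, then for every $\zeta\in\Gamma$ we have $\partial_sH>|\partial_s|+1$ at $\zeta$, and
$$B\cap Q^{-1}(\zeta)\subset\{\rho<H(\zeta)\},\qquad Q^{-1}(\zeta)\cap\{\rho\le H(\zeta)\}\subset U.\tag{3}$$
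These conditions are open in $\zeta$, since $Q|_B$ and $\rho$ are proper.

For a number $s_0<0$ and a second small function $\delta$, put
$$\Pi=\{s>s_0,\ |y|<\delta(s)\},\qquad v=\partial_s+\Big(\frac{\delta'}{\delta}-1\Big)y\,\partial_y .$$
On $\Pi$ the coefficient of $\partial_y$ has modulus at most $\delta+|\delta'|$. So if $|s_0|$ and $\delta+|\delta'|$ are small enough, then (3) and the inequality $vH>|v|+1$ hold throughout $\Pi$. Along $v$ we have $\dot s=1$, and $y/\delta(s)$ decays like $e^{-t}$. Hence $\Pi$ absorbs $v$.

Set
$$\Omega=\{x\in Q^{-1}(\Pi):\ \rho(x)<H(Q(x))\}.$$
Then $S\subset\Omega\subset U$. The manifold $Q^{-1}(\Pi)$ is Stein, because the graph of $Q$ embeds it as a closed submanifold of $X\times\Pi$. Since $\rho-H\circ Q$ is plurisubharmonic, $\Omega$ is Stein.

**The diffeotopy.** Let $dQ^\sharp$ be the vector field dual to $dQ$ under the Hermitian metric, so that $dQ(dQ^\sharp)=|dQ|^2$. Regard $v$ as a complex-valued function, and put
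$$Z=\frac{v(Q)\,dQ^\sharp}{1+|dQ|^2},\qquad \kappa=\frac{|dQ|^2}{1+|dQ|^2}.$$
By Lemma 2, it suffices to show that $\Omega$ absorbs $Z$.

Let $x(t)$ be a forward orbit. Since $dQ(Z)=\kappa v$, the point $Q(x(t))$ follows an orbit of $v$, slowed by the factor $\kappa\le1$. As $|Z|\le|v(Q)|$ and $X$ is complete, $x(t)$ exists for all $t\ge0$.

The point $Q(x(t))$ enters $\Pi$. This is clear if $\int_0^\infty\kappa\,dt=\infty$. Otherwise $Q(x(t))$ converges, and $|dQ(x(t_j))|\to0$ for some $t_j\to\infty$. Since $Q|_B$ is proper, the limit of $Q(x(t))$ is a critical value, and so it lies in the open set $\Pi$. Thus $Q^{-1}(\Pi)$ absorbs $Z$.

Finally, on $Q^{-1}(\Pi)\setminus\Omega$ we have $|dQ|>1$ by (3). There $\kappa>\frac12$ and $|Z|\le\kappa|v|$, so
$$Z(\rho-H\circ Q)\le\kappa|v|-\kappa(|v|+1)<-\tfrac12 .$$
Hence every forward orbit enters $\Omega$, and none leaves it. ∎

## 3. Removing one error term

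Fix $S$ and $f$ as in Proposition A. To treat both parts of the theorem together, we let the forms depend on a complex parameter $p$. We put $\mu=1$ for part 1 and $\mu=p(1-p)$ for part 2.

A *tube* is a set $Y=\Omega\times\Delta$, where $\Omega$ is a Stein neighbourhood of $S$ in the domain of $f$, and $\Delta$ is an open disc containing $[0,1]$. All objects on $Y$ are holomorphic in $(x,p)$. Forms and derivatives are taken in $x$ only.

We shrink tubes as follows. First choose a disc $\Delta'\Subset\Delta$ containing $[0,1]$. An open condition that holds on $S\times\overline{\Delta'}$, for a compact set of auxiliary parameters, then holds on some tube $\Omega'\times\Delta'$.

A *structure* is a pair $(\alpha,\beta)$ of an $L$-valued $1$-form and an $L$-valued $2$-form on a tube, with $\alpha\wedge\beta^n\neq0$. A *deformation* is a piecewise smooth path of structures that satisfy $\beta=d\alpha$ wherever $\mu=0$. A structure *has $k$ errors* if
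$$\beta=d\alpha+\mu\sum_{l=1}^k\eta_l\wedge dg_l\tag{4}$$
for some $L$-valued $1$-forms $\eta_l$ and functions $g_l$.

**Proposition B.** *A structure with $k\ge1$ errors can be deformed, on a smaller tube, to a structure with $k-1$ errors.*

*Proof.* Write $g=g_k$ and $\eta=\mu\eta_k$. Let $u$ be a section of $L$ and $\xi$ an $L$-valued $1$-form. Since $dg\wedge dg=0$,
$$(\alpha+u\,dg)\wedge(\beta+\xi\wedge dg)^n=(1+cu+V\xi)\,\alpha\wedge\beta^n,$$
where the section $c$ of $L^{-1}$ and the $L^{-1}$-valued vector field $V$ are given by
$$c=\frac{dg\wedge\beta^n}{\alpha\wedge\beta^n},\qquad V\xi=\frac{n\,\alpha\wedge\beta^{n-1}\wedge\xi\wedge dg}{\alpha\wedge\beta^n}.$$
Call this change of $(\alpha,\beta)$ the *move* $(u,\xi)$, and call $1+cu+V\xi$ its *factor*. Any move $(u,du-\eta)$ removes the last error. Our task is to reach such a move while keeping the factor nonzero.

We will use the entire function $E(a,w)=(e^{aw}-1)/a$. If $a=V\eta$ and $w$ is any holomorphic function, then
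$$\text{the move }\big(0,\,E(a,tw)\,\eta\big)\text{ has factor }e^{taw}.\tag{5}$$
For $0\le t\le1$ these moves form a deformation starting at $(\alpha,\beta)$.

In a local trivialization of $L$, the field $V$ is an ordinary vector field. The coherent ideals
$$\mathcal J_j=(Vf,V^2f,\dots,V^jf)$$
do not depend on the trivialization. Put $\nu=m+3$. After each step below, $c$, $V$ and $a$ are recomputed for the new structure.

**Step 1. We may assume that $V=0$ on the zero set of $\mathcal J_\nu$.**

This is a general position argument. For each $p$, the tuple $\tau=(\alpha,\eta_1,\dots,\eta_k,g_1,\dots,g_k)$ is a section of a vector bundle defined on $X$. Choose a finite-dimensional space $W$ of global sections of this bundle that realizes every $\nu$-jet at every point. The products of finitely many generators with the polynomials of degree at most $\nu$ span such a space.

Replace $\tau$ by $\tau+\varepsilon(f)\lambda$, where $\lambda\in W$ and $|\lambda|\le1$, and define $\beta$ by (4). If the small function $\varepsilon$ is small enough, all these pairs are structures on one smaller tube, on which $\varepsilon(f)\ne0$. Scaling $\lambda$ deforms the original structure to any of them.

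Fix $(x,p)$ and trivialize $L$ near $x$. The field $V$ is determined by $\tau$ and does not depend on the connection. The $\nu$-jet of $\tau$ at $x$ determines the $\nu$-jet of the integral curve $\gamma$ of $V$ with $\gamma(0)=x$. Consider this map of jets on the open set where $\alpha\wedge\beta^n\ne0$ and $V\ne0$ at $x$. It is equivariant under the changes of coordinates that fix $x$, and these act transitively on the $\nu$-jets of immersed curves through $x$. Hence it is a submersion. It follows that $\lambda\mapsto j^\nu_0\gamma$ is a submersion wherever $V(x)\neq0$.

The ideal $\mathcal J_\nu$ vanishes at $(x,p)$ exactly when
$$f(\gamma(t))=f(x)+O(t^{\nu+1}).$$
This condition has codimension at least $\nu-1$ among the jets of immersed curves. If $df(x)\ne0$, this is seen by taking $f$ as a coordinate. Otherwise use Morse coordinates and write $\gamma(t)=t\,b(t)$ with $b(0)\ne0$. The condition becomes $\sum b_i(t)^2\equiv0 \pmod{t^{\nu-1}}$. These $\nu-1$ equations have independent differentials, because some $b_i$ is a unit.

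So the triples $(\lambda,x,p)$ at which $V\ne0$ and $\mathcal J_\nu$ vanishes form a locally analytic set of dimension at most
$$\dim W-(\nu-1)+(m+1)<\dim W .$$
Its projection to $W$ has measure zero, and any $\lambda$ in the open unit ball outside this projection will do.

**Step 2. We may assume that $\eta=\varphi\,df$, where $\varphi$ is a section of $L$ divisible by $\mu$.**

Put $Du=cu+V(du)$. We claim that every global section of $\mathcal J_j$ has the form $Du+\varphi\,Vf$, with $u$ and $\varphi$ sections of $L$ over the tube. For $j=1$ this is Theorem B. For the inductive step, we have locally
$$D(\psi u)=\psi\,Du+(V\psi)u$$
for every function $\psi$. Thus $D$ induces an $\mathcal O$-linear map $\mathcal J_jL\to\mathcal J_{j+1}/\mathcal J_j$. Taking $\psi=V^jf$ shows that this map is surjective. By Theorem B, every global section of $\mathcal J_{j+1}$ differs from some $Du$ by a global section of $\mathcal J_j$. This proves the claim.

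By Step 1, the function $a=V\eta$ vanishes on the zero set of $\mathcal J_\nu$. Near that set $a^{-1}\log(1-a)$ is holomorphic, so it defines a global section of $\mathcal O/\mathcal J_\nu$. By Theorem B, this section lifts to a function $w$ on the tube. Since $E(a,a^{-1}\log(1-a))=-1$, the function $1+E(a,w)$ is a section of $\mathcal J_\nu$.

Apply the claim to $(V\eta_k)(1+E(a,w))$ and multiply by $\mu$. This gives $u$ and $\varphi$, both divisible by $\mu$, with
$$Du+\varphi\,Vf=a\big(1+E(a,w)\big)=a-1+e^{aw}.$$
The move $(u,\ du+\varphi\,df-\eta)$ therefore has factor $e^{aw}$, the same as the move (5) at $t=1$. Follow (5), and then the straight segment between these two moves, along which the factor is constant. All these moves are trivial where $\mu=0$. The last error has become $\varphi\,df\wedge dg$, and the other errors are unchanged.

**Step 3. Removing the error when $\eta=\varphi\,df$.**

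Let $T$ be the local inverse of $t\mapsto te^{-t}$ at $0$. Fix a small $r>0$ and put $w(\theta)=1/T(re^{i\theta})$, a periodic holomorphic function on a strip around $\mathbb R$. The substitution $t=T(re^{i\theta})$ gives, for all $a\in\mathbb C$,
$$\frac1{2\pi}\int_0^{2\pi}e^{aw(\theta)}\,d\theta=\frac1{2\pi i}\oint e^{a/t}\Big(\frac1t-1\Big)dt=1-a .$$
So $1+E(a,w(\theta))$ has mean zero in $\theta$, and its primitive
$$\Lambda(a,\theta)=\int_0^\theta\big(1+E(a,w(t))\big)\,dt$$
is $2\pi$-periodic in $\theta$.

Now let $a=V\eta$. For a small function $\varepsilon$, define
$$\theta=\int_0^f\frac{ds}{\varepsilon(s)},\qquad u=\varepsilon(f)\,\Lambda(a,\theta)\,\varphi .$$
These are holomorphic for $x$ near $S$, and $\theta$ is real on $S$. Differentiating gives
$$du-\eta=E(a,w(\theta))\,\eta+\varepsilon'(f)\,\Lambda\,\eta+\varepsilon(f)\big(\Lambda\,d\varphi+\varphi\,\partial_a\Lambda\,da\big).$$

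Compare the moves $(u,\,du-\eta)$ and $(0,\,E(a,w(\theta))\eta)$ on $S\times\overline{\Delta'}$. Because $\theta$ is real there and $\Lambda$ is periodic, their factors differ by at most $(\varepsilon+|\varepsilon'|)(f)$ times a continuous function that does not depend on $\varepsilon$. By (5), the factor of the second move has modulus at least $\exp(-|a|\max_{\mathbb R}|w|)$, which also does not depend on $\varepsilon$.

Since $f$ is proper on $S$, we can choose $\varepsilon$ so that the factor is nonzero along the whole segment between these two moves. This holds on $S\times\overline{\Delta'}$, and hence on a smaller tube. Follow (5) with $w=w(\theta)$, and then this segment. The moves are trivial where $\mu=0$, and the final move $(u,du-\eta)$ removes the last error. ∎

## 4. Proof of the theorem

Extend $\beta$ from $\ker\alpha$ to $TX$ by orthogonal projection. The form $\alpha\wedge\beta^n$ does not depend on the extension. The pairs $(\alpha,\beta)$ on $TX$ with $\alpha\wedge\beta^n\ne0$ are the sections of a holomorphic fibre bundle $\mathcal E\to X$. At a point, every such pair equals $(e_0,\ \sum_{i=1}^n e_i\wedge e_{n+i})$ in a suitable coframe. So the fibre is the homogeneous space $GL_m(\mathbb C)/Sp_{2n}(\mathbb C)$, and the Oka–Grauert principle applies.

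**Part 1.** By that principle, after a homotopy on $X$ we may assume that $(\alpha_0,\beta_0)$ is holomorphic. This homotopy can be taken smooth, since nondegeneracy is an open condition. By Theorem B,
$$\beta_0-d\alpha_0=\sum_{l=1}^N\eta_l\wedge dz_l .$$
Regard this as a structure with $N$ errors that is constant in $p$, with $\mu=1$.

Apply Proposition B $N$ times and set $p=0$. After reparametrizing $t$, we get a smooth path $(\alpha_t,\beta_t)$ of holomorphic sections of $\mathcal E$ on a neighbourhood $U$ of $S$, with $\beta_1=d\alpha_1$.

Since $S$ is closed in $X$, there is a smooth function $\chi:X\to[0,1]$ with support in $U$ that equals $1$ near $S$. The path
$$\big(\alpha_{t\chi(x)}(x),\ \beta_{t\chi(x)}(x)\big),$$
extended by $(\alpha_0,\beta_0)$ outside $U$, gives a homotopy in $\mathrm{Cont}_{\rm for}(X)$. By Proposition A, the set $\{\chi=1\}$ contains a Stein domain $\Omega$ diffeotopic to $X$. On $\Omega$ the endpoint of the homotopy is the holomorphic contact structure $(\alpha_1,d\alpha_1)$.

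**Part 2.** Let $\alpha_0,\alpha_1$ be the two contact forms. Lift the given path to sections of $\mathcal E$ as above. At the two ends, interpolate linearly between the extended $2$-form and $d\alpha_i$, which agree on $\ker\alpha_i$. We obtain a path of sections of $\mathcal E$ from $(\alpha_0,d\alpha_0)$ to $(\alpha_1,d\alpha_1)$.

Composing with a retraction $\mathbb C\to[0,1]$ gives a continuous section of the pullback of $\mathcal E$ to $X\times\mathbb C$, holomorphic on $X\times\{0,1\}$. The Oka–Grauert principle gives a holomorphic section $(\alpha_p,\beta_p)$ with the same values at $p=0,1$. The difference $\beta_p-d\alpha_p$ is divisible by $\mu=p(1-p)$. By Theorem B, this is a structure with $N$ errors.

Apply Proposition B $N$ times. On a neighbourhood $U$ of $S$ we obtain a path of holomorphic contact forms $\tilde\alpha_p$, $p\in[0,1]$. At $p=0$ and $p=1$ we have $\mu=0$, so the deformations there are paths of holomorphic contact forms, from $\alpha_0$ to $\tilde\alpha_0$ and from $\alpha_1$ to $\tilde\alpha_1$. Together, the three paths join $\alpha_0$ to $\alpha_1$ on $U$. By Proposition A, $U$ contains a Stein domain diffeotopic to $X$. ∎
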